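\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs,tabularx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\fvn}{fvn}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\GS}{\textnormal{\textsc{Geodetic Set}}}
\newcommand{\problemdef}[3]{\begin{center}\begin{minipage}{0.93\textwidth}
\textsc{#1}\\[1mm]\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:}&#2\\ \textbf{Question:}&#3\end{tabularx}\end{minipage}\end{center}}

\title{\bf Geodetic Set Parameterized by Solution Size\\ on Graphs of Constant Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\GS{} asks for at most $k$ vertices of a graph $G$ such that the shortest paths between them cover all vertices. Kellerhals and Koana proved it W[1]-hard for $k$, path-width, and feedback vertex number, combined. Tale proved it NP-hard when the last two parameters are constant. We show that it is W[1]-hard for $k$ alone on graphs of constant width, and we determine the exact thresholds: tree-width three, path-width four, and feedback vertex number three. Below each threshold the problem is fixed-parameter tractable in $k$. Moreover, under the Exponential Time Hypothesis there is no $f(k)\cdot|V(G)|^{o(k/\log k)}$-time algorithm on graphs that have feedback vertex number three and path-width five.
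\end{abstract}

\section{Introduction}
For vertices $u,v$ of an undirected simple graph $G$, let $I[u,v]$ consist of all vertices on shortest $u$--$v$-paths. A vertex set $S$ \emph{covers} the set $I[S]=\bigcup_{u,v\in S}I[u,v]$, and it is \emph{geodetic} if it covers $V(G)$.

\problemdef{Geodetic Set}{A graph $G$ and an integer $k$.}{Is there a geodetic set $S\subseteq V(G)$ with $|S|\le k$?}

The problem is NP-hard even on chordal graphs~\cite{DPRS10}, and it is polynomial-time solvable on outerplanar graphs~\cite{Mez18}. Kellerhals and Koana~\cite{KK22} began the study of its parameterized complexity. Their main theorem is W[1]-hardness for solution size, path-width, and feedback vertex number, combined. All three quantities grow in their reduction. Tale~\cite{Tal25} proved NP-hardness for path-width~17 and feedback vertex number~13, with a solution size that is polynomial in the input size. On the positive side, the problem is fixed-parameter tractable for the feedback edge number~\cite{KK22} and for tree-width plus hyperbolicity~\cite{CDFMOT26}. The complexity for tree-width two is posed as a question in~\cite{KK22,CDFGL26}.

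\paragraph{Our Contributions.}
Neither hardness result excludes an $f(k)\cdot|V(G)|^{O(1)}$-time algorithm on every class of bounded tree-width. We exclude it, which strengthens both results, and we find for each of the three width parameters where the hardness begins (Table~\ref{tab:overview}).

We first show W[1]-hardness for $k$ on graphs with feedback vertex number three and path-width five (Section~\ref{sec:fvn}). The reduction also shows that, under the Exponential Time Hypothesis (ETH), trying all $k$-subsets is optimal on these graphs up to a factor $\log k$ in the exponent. A second reduction gives W[1]-hardness for tree-width three and path-width four (Section~\ref{sec:pw}). We then show that the constants are best possible. For feedback vertex number two we give a fixed-parameter algorithm (Section~\ref{sec:fpt}). For tree-width two and for path-width three a short dynamic program suffices (Section~\ref{sec:poly}).

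Like~\cite{KK22}, we encode numbers by path lengths. From~\cite{Tal25} we take the idea of letting gadgets find each other through three competing routes over common vertices. Since $k$ has to stay small, we cannot attach a leaf to every possible choice, as is done there. Instead, the choices lie on many shortest paths of equal length, which a single pair of vertices covers.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Bound on & fixed-parameter tractable in $k$ & W[1]-hard for $k$\\
\midrule
feedback vertex number & $\le2$ (Theorem~\ref{thm:fpt}) & $\ge3$ (Theorem~\ref{thm:fvn})\\
tree-width & $\le2$ (Theorem~\ref{thm:poly}) & $\ge3$ (Theorem~\ref{thm:pw})\\
path-width & $\le3$ (Theorem~\ref{thm:poly}) & $\ge4$ (Theorem~\ref{thm:pw})\\
\bottomrule
\end{tabular}
\caption{\GS{} on graphs in which one parameter is bounded by a constant.}
\label{tab:overview}
\end{table}

\section{Preliminaries}
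We write $[p,q]$ for an interval of integers, $[q]=[1,q]$, and $d(u,v)$ for the distance in $G$. Tree-width, path-width, and feedback vertex number are denoted by $\tw$, $\pw$, and $\fvn$. See~\cite{CFK15} for these notions and for parameterized complexity.

Our reductions declare some vertices to be \emph{terminals}, which must belong to the solution. As in~\cite{KK22}, this is equivalent to attaching a leaf to each terminal, with the same $k$, because every geodetic set contains all leaves. Our width bounds include these leaves. The following is immediate.

\begin{observation}\label{obs:deg2}
Let $v$ be a vertex of degree two with a neighbor $q$. If $v\in I[S]$, then $v\in I[u,q]$ for some $u\in S$.
\end{observation}

In \textsc{Binary CSP} we are given variables with domain $[0,N-1]$ and $m$ constraints, each of which is a nonempty list of allowed value pairs for two variables. Deciding satisfiability is W[1]-hard for $m$ even if the constraint graph is a square grid, as this case contains \textsc{Grid Tiling}~\cite{Mar07,CFK15}. Under the ETH, general instances cannot be solved in $f(m)\cdot N^{o(m/\log m)}$ time for any computable $f$~\cite{Mar10,KMPS}.

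We also use Courcelle's theorem~\cite{Cou90}: a monadic second-order (MSO) formula $\varphi$ can be evaluated on a forest with labeled vertices and arcs in time $f(|\varphi|)$ times the size of the forest.

\section{Hardness for Feedback Vertex Number Three}\label{sec:fvn}
We reduce from the following problem.

\problemdef{Difference Lists}{An integer $Q$ in unary, nonempty sets $P_1,\dots,P_m\subseteq[0,Q]$, and permutations $\sigma,\tau$ of $[m]$.}{Are there integers $x_i,y_i$ with $x_i-y_i\in P_i$, $x_i=x_{\sigma(i)}$, and $y_i=y_{\tau(i)}$ for all $i\in[m]$?}

\begin{lemma}\label{lem:diff}
A \textsc{Binary CSP} instance with $m'$ constraints can be transformed in polynomial time into an equivalent instance of \textsc{Difference Lists} with $m=O(m')$ which, if solvable, has a solution with all values in $[Q]$.
\end{lemma}
\begin{proof}
Subdivide each constraint by a copy of one of its variables. Now every constraint joins a \emph{left} variable $u$ to a \emph{right} variable $v$. Take integer unknowns $X_0,Y_0,X_u,Y_v$ and require, with $i,j$ ranging over $[0,N-1]$,
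\begin{gather*}
X_0-Y_0=N,\qquad X_u-Y_0\in\{N+Ni\},\qquad X_0-Y_v\in\{N-j\},\\
X_u-Y_v\in\{N+Ni-j\mid (i,j)\text{ is allowed for }uv\}.
\end{gather*}
After a translation $Y_0=1$, so $X_u=N+Ni+1$ and $Y_v=j+1$ encode values $i$ and $j$. Since $Ni-j$ determines $(i,j)$, the system is equivalent to the given instance. Let $Q=N^2+1$, give every requirement its own copies of its two unknowns, and let the cycles of $\sigma$ and $\tau$ run through the copies of each unknown.
\end{proof}

\paragraph{Construction.}
Let $R=Q+1$, $M=100Q$, and $L=1000mM$. We create three \emph{hubs} $a,b,c$ and a vertex $g$, which is joined to $a$ and to $c$ by paths of length $3L$. The vertices $b,c,g$ are terminals.

The graph consists of \emph{units}. A unit has an \emph{address} $j$, a \emph{height} $A$, a path with ends $\ell$ and $r$ called its \emph{window}, and paths from the window to the hubs called \emph{legs}. Some of its vertices are \emph{states}, and each state has two values $x$ and $y$. There are two kinds of units.
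\begin{itemize}
\item The \emph{fan} $F_i$ has a window of length $Q$, a $b$-leg of length $3L+jM$ at $\ell$, and a $c$-leg of length $3L-jM-Q$ at $r$. The vertex $f_i$ of the $b$-leg at distance $L$ from $b$ is a terminal. For each $p\in P_i$, an $a$-leg of length $A-p$ starts at distance $p$ from $\ell$. The vertex at depth $t\ge0$ on this leg has $(x,y)=(p+t,t)$, and it is a state if $p+t\le R$.
\item A \emph{slider} has a window of length $4Q$, with positions $s\in[-2Q,2Q]$ from $\ell$ to $r$. Each of $\ell$ and $r$ has a $b$-leg of length $3L+jM$ and a $c$-leg of length $3L-jM$. Position $0$ has a further, \emph{private} $c$-leg of length $3L-jM$. An $a$-leg of length $A-2Q$ starts at $r$. The states are the positions with $|s|\le Q$, and $(x,y)=(Q+\min(s,0),\max(s,0))$.
\end{itemize}
For each $i\in[m]$ we create three \emph{suppliers} of height $2L$: the fan $F_i$ with address $3i$, a slider $X_i$ with address $-3(m+i)$, and a slider $Y_i$ with address $3(m+i)$. Each $F_i$ and each $X_i$ gets an \emph{$x$-checker}, and each $F_i$ and each $Y_i$ gets a \emph{$y$-checker}. Checkers are sliders of height $4L-M+2R$. If a supplier has address $j$, then its $x$-checker has address $-j-1$ and its $y$-checker has address $-j+1$.

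Finally, for each $i$ we add four paths called \emph{links}:
\begin{itemize}
\item from $\ell(F_i)$ to $\ell(X_i)$, of length $4L-2R$;
\item from $r(F_i)$ to $\ell(Y_i)$, of length $4L-2R-3Q$;
\item between the ends $\ell$ of the $x$-checkers of $F_i$ and $X_{\sigma(i)}$, and between the ends $\ell$ of the $y$-checkers of $F_i$ and $Y_{\tau(i)}$. Each has length $6L-|J|M-2R$, where $J$ is the sum of the addresses of the two checkers.
\end{itemize}
Note that $J>0$ for linked $x$-checkers and $J<0$ for linked $y$-checkers. There are $m+3$ terminals and $7m$ units, and we set $k=8m+3$.

\begin{observation}\label{obs:width1}
The graph $G$ has $\fvn(G)\le3$ and $\pw(G)\le5$.
\end{observation}
\begin{proof}
Every component of $G-\{a,b,c\}$ is a tree. Its windows and links form a path, whose removal leaves caterpillars. So each component has path-width at most two.
\end{proof}

\paragraph{Correctness.}
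Every window, leg, and link has a length within $L/100$ of a multiple $\nu L$, and we call $\nu$ its \emph{nominal length}. Nominal distances between hubs, terminals, states, and window vertices are less than ten. Hence shortest paths between such vertices have minimum nominal length. The nominal distances to $(a,b,c)$ are
\[
(2,3,3)\text{ for suppliers},\quad(4,3,3)\text{ for checkers},\quad(4,1,5)\text{ for }f_i,\quad(3,8,3)\text{ for }g.
\]
They are $5$ from $a$ to $b$ and to $c$, and $6$ from $b$ to $c$. In particular, a state $u$ reaches the hubs through legs of its own unit. With $\alpha=d(u,a)$ we get
\begin{equation}\label{eq:hubs}
d(u,b)-\alpha=3L+jM-A+2x,\qquad d(u,c)-\alpha=3L-jM-A+2y.
\end{equation}
In a slider, $d(u,\ell)-\alpha=2(x+y)-A$. In a fan, $d(u,\ell)-\alpha=2x-A$ and $d(u,r)-\alpha=2y+Q-A$.

\begin{lemma}\label{lem:states}
Let $u,u'$ be states with values $(x,y)$ and $(x',y')$.
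\begin{enumerate}
\item[(1)] Let $u$ be in a supplier and $u'$ in an $x$-checker. Then $a\in I[u,u']$ if and only if the checker belongs to this supplier and $x+x'\ge R$. The same holds for $y$-checkers with $y+y'\ge R$.
\item[(2)] Let $u,u'$ be in linked units. The link lies on a shortest $u$--$u'$-path if and only if
\begin{align*}
x+x'+y'&\le R\ \text{ for }F_i,X_i; & x+x'&\le R\ \text{ for $x$-checkers};\\
y+y'+x'-Q&\le R\ \text{ for }F_i,Y_i; & y+y'&\le R\ \text{ for $y$-checkers}.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be the sum of the two addresses.

(1) Only the three routes through one hub compete. By~\eqref{eq:hubs}, those through $b$ and $c$ exceed the one through $a$ by $(1+J)M+2(x+x'-R)$ and $(1-J)M+2(y+y'-R)$. Both can be nonnegative only if $|J|\le1$. For an $x$-checker we have $J\equiv-1\pmod3$, so this means $J=-1$, that is, the checker belongs to the supplier. Then the second difference is positive and the first gives the claim. The case of a $y$-checker is symmetric.

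(2) Between suppliers, the best route that avoids the link passes through $a$. Between checkers, by~\eqref{eq:hubs}, it passes through $c$ if $J>0$ and through $b$ if $J<0$. In each case the formulas above show that the route through the link exceeds it by twice the left side minus $2R$.
\end{proof}

\begin{lemma}\label{lem:fwd1}
If there is a solution with values in $[Q]$, then $G$ has a geodetic set of size $k$ that contains the terminals.
\end{lemma}
\begin{proof}
Take the terminals and the states $(x_i,y_i)$ in $F_i$, $(R-x_i,0)$ in $X_i$, and $(Q,R-y_i)$ in $Y_i$. If a supplier has the state $(x,y)$, take $(R-x,0)$ in its $x$-checker and $(Q,R-y)$ in its $y$-checker. All inequalities of Lemma~\ref{lem:states} hold with equality. This covers the links, and the windows and $a$-legs of the sliders. Each private leg lies on a shortest path from the chosen state to $c$. The shortest $b$--$c$-paths have length $6L$ and cover the other $b$- and $c$-legs and the windows of the fans. The shortest $f_i$--$g$-paths cover all $a$-legs of $F_i$ and the path from $a$ to $g$. The path from $g$ to $c$ is a shortest path.
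\end{proof}

\begin{lemma}\label{lem:bwd1}
If $G$ has a geodetic set $S$ of size at most $k$ that contains the terminals, then the instance of \textsc{Difference Lists} is solvable.
\end{lemma}
\begin{proof}
The \emph{region} of a slider consists of its states and the inner vertices of its private leg. From a position with $|s|>Q$, no shortest path to $c$ uses the private leg. So $S$ meets the region, by Observation~\ref{obs:deg2} applied to the neighbor of $c$ on that leg.

The region of $F_i$ consists of its window and the inner vertices of its legs and links, except $f_i$. By nominal lengths, a shortest path that contains a whole link contains no hub, no other whole link, and no $f_i$. Since the links of $F_i$ are covered, $S$ meets the region of $F_i$.

The regions are disjoint and contain no terminal. So $S$ consists of the terminals and one vertex $u_U$ in the region of each unit $U$. If $u_U$ is an inner vertex of a private leg, we replace it by position $0$. The set stays geodetic, because the leg is a shortest path and both of its ends are now in $S$. Thus $u_U$ is a state for every slider $U$. Moreover, a link without an inner vertex in $S$ lies on a shortest path between the chosen vertices of its two units. If $u_{F_i}$ lies on an $a$-leg, we apply this to the link to $X_i$. Comparing with the route through $a$ as in Lemma~\ref{lem:states} gives $p+t\le R$, so $u_{F_i}$ is then a state.

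Consider a checker $C$. Its $a$-leg lies on a shortest path between two vertices of $S$. By nominal lengths, one end of this path is $u_C$, and beyond $a$ the path visits none of $b,c,g,f_i$ and no window of a checker. So the first vertex of $S$ beyond $a$ is $u_U$ for a supplier $U$. The path enters $U$ by an $a$-leg, since entering by a link would require crossing the window of a slider, which meets $S$. Let $v=u_U$, unless $U$ is a fan and $u_U$ is not on this leg. In that case let $v$ be the end of the leg in the window, which is a state with $y=0$.

By Lemma~\ref{lem:states}(1), $C$ belongs to $U$, and $v$ and $u_C$ satisfy the stated inequality. If $C$ is a $y$-checker, then $y(v)\ge R-Q=1$. Hence every $u_{Y_i}$ has $x=Q$, and every $u_{F_i}$ is an inner vertex of an $a$-leg. The only shortest path from $a$ to $u_{F_i}$ follows that leg, so $v=u_U$ for all checkers.

No link has an inner vertex in $S$, so all inequalities of Lemma~\ref{lem:states}(2) hold. Write $x(U)$ for the value of $u_U$. The two linked $x$-checkers give $x(F_i)+x(X_{\sigma(i)})\ge R$. The link between $F_{\sigma(i)}$ and $X_{\sigma(i)}$ gives $x(F_{\sigma(i)})+x(X_{\sigma(i)})\le R$. So $x(F_i)\ge x(F_{\sigma(i)})$ for all $i$, and equality holds because $\sigma$ is a permutation. In the same way $y(F_i)=y(F_{\tau(i)})$. Finally, $x(F_i)-y(F_i)\in P_i$.
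\end{proof}

The construction takes polynomial time, and $k$ is linear in the number of constraints. Observation~\ref{obs:width1} and Lemmas~\ref{lem:diff}, \ref{lem:fwd1}, and~\ref{lem:bwd1} yield the following.

\begin{theorem}\label{thm:fvn}
\GS{} is W[1]-hard with respect to $k$ on graphs with $\fvn(G)\le3$ and $\pw(G)\le5$. Unless the ETH fails, it cannot be solved on these graphs in $f(k)\cdot|V(G)|^{o(k/\log k)}$ time for any computable $f$.
\end{theorem}

\section{Hardness for Tree-width Three and Path-width Four}\label{sec:pw}
To lower the width we give up the hubs and send all information along three long paths. Gadgets then interact only in a planar pattern, so we need a planar source problem. It describes registers $r\in[-m,m]$, where in round $\tau$ an amount $s(\tau,r)$ moves from register $r$ to register $r+1$.

\problemdef{Transfer}{An even integer $Q$ in unary and nonempty sets $P(\tau,r)\subseteq[-Q/2,Q/2]$ for $\tau\in[2m]$ and $r\in[-m-1,m]$, with $P(\tau,-m-1)=P(\tau,m)=\{0\}$.}{Are there $s(\tau,r)\in P(\tau,r)$ such that the contents $z(0,r)=0$ and $z(\tau,r)=z(\tau-1,r)+s(\tau,r-1)-s(\tau,r)$ vanish whenever $\tau+r$ is even or $\tau=2m$?}

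\begin{lemma}\label{lem:transfer}
\textsc{Transfer} is W[1]-hard with respect to $m$.
\end{lemma}
\begin{proof}
Take a \textsc{Binary CSP} instance on the grid $[m-1]^2$. Extend it to $\mathbb Z^2$ by dummy variables with domain $\{0\}$ and trivial constraints. Give the variable $(i,j)$ the weight $\omega=N^{(i\bmod2)+2(j\bmod2)}$ and place it at the point $(i+j,i-j)$. Let $v(\tau,r)$ be the variable placed at $(\tau,r)$ or at $(\tau,r+1)$. Then $v'=v(\tau-1,r)$ and $v=v(\tau,r)$ are grid neighbors. Let $P(\tau,r)$ consist of the numbers $x\,\omega(v)-x'\omega(v')$ for the allowed value pairs $(x,x')$, and let $Q=2N^4$.

Given a satisfying assignment, let $\pi(\tau,r)$ be the value of $v(\tau,r)$ times its weight, and let $s(\tau,r)=\pi(\tau,r)-\pi(\tau-1,r)$. Then $z(\tau,r)=\pi(\tau,r-1)-\pi(\tau,r)$, which vanishes where required.

Conversely, a solution selects an allowed pair for every grid edge at a non-dummy variable. A grid square at such a variable is placed around a point $(\tau,r)$ with $\tau+r$ odd, $0<\tau<2m$, and $|r|<m$. From $z(\tau-1,r)=z(\tau+1,r)=0$ we get
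\[s(\tau,r-1)+s(\tau+1,r-1)-s(\tau,r)-s(\tau+1,r)=0.\]
The left side is $\sum_v e_v\,\omega(v)$ over the four corners, where $e_v$ is the difference of the values that the two sides at $v$ select for $v$. The four weights are distinct powers of $N$ and $|e_v|<N$, so all $e_v$ vanish. Hence all edges at a variable select the same value.
\end{proof}

\paragraph{Construction.}
Let $n=2m+2$, $M=100Q$, $H=100nM$, and $L=1000mH$. A \emph{long track} $Z$ is a path with vertices $Z(q)$, $|q|\le4nM$. A \emph{short track} has $|q|\le nM$. The left and right ends of a track are its \emph{ports} $Z^-$ and $Z^+$.

A \emph{ladder layer} has long tracks $A,B$ and a short track $C$. The ports $A^+,B^-,C^-,C^+$ are terminals. At each \emph{position} $i=2r$ with $|r|\le m$ it has a \emph{ladder} for register $r$. A ladder has a list $P$ and is a \emph{merge} or a \emph{split}. It consists of the following paths:
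\begin{center}
\begin{tabular}{llll}
\toprule
 & from & to & length\\
\midrule
\emph{rung} for $s\in P$, merge & $A(4iM+s)$ & $B(4iM+2s)$ & $2H-s$\\
\emph{rung} for $s\in P$, split & $A(4iM+2s)$ & $B(4iM+s)$ & $2H+s$\\
\emph{$A$-leg} & $A(4iM\pm Q)$ & $C(iM-Q)$ & $2H+iM$\\
\emph{$B$-leg} & $B(4iM\pm Q)$ & $C(iM+Q)$ & $2H-iM$\\
\bottomrule
\end{tabular}
\end{center}
The sign is $+$ for a merge and $-$ for a split. We denote by $(z,s)$ the vertex of rung $s$ whose distance from $A$ along the rung is $H-iM+z-s$ in a merge and $H-iM+z$ in a split. It is a \emph{state} if $|z|\le Q$. At every other position $i\in[-n,n]$ there are two \emph{shields}: a path of length $2H+iM$ from $A(4iM)$ to $C(iM)$, and a path of length $2H-iM$ from $B(4iM)$ to $C(iM)$. On each shield, the vertex at distance $H$ from $C$ is a terminal.

We arrange $6m+1$ ladder layers from left to right. The first is the check layer of round $0$. Each round $\tau\in[2m]$ then has three layers, in which register $r$ has
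\begin{enumerate}
\item a split with list $P(\tau,r)$,
\item a merge with list $P(\tau,r-1)$, and
\item in the \emph{check layer}, a merge with list $\{0\}$.
\end{enumerate}
The ladder of register $r$ in the check layer of round $\tau$ is \emph{pinned} if $\tau+r$ is even or $\tau\in\{0,2m\}$. The state $(0,0)$ of a pinned ladder is a terminal.

Between two consecutive ladder layers we put a \emph{wire layer} with a long track $W$ and short tracks $X,Y$. Let $T=12H-(3n+2)M$. Its ports are joined to the two neighboring layers by \emph{connecting paths}:
\begin{center}
\begin{tabular}{lll}
\toprule
to the left layer & to the right layer & length\\
\midrule
$Y^-$ to $C^+$ & $X^+$ to $C^-$ & $10H$\\
$X^-$ to $B^+$ & $Y^+$ to $A^-$ & $T$\\
$W^-$ to $A^+$ & $W^+$ to $B^-$ & $T+L-3nM+Q-1$\\
\bottomrule
\end{tabular}
\end{center}
At each position $w\in[-2m,2m]$ there is a \emph{wire}. It has a \emph{bypass} of length $2Q+2$ from $W(4wM-Q)$ to $W(4wM+Q)$. Its \emph{state} $t\in[-Q,Q]$ is the vertex of the bypass at distance $Q+1-t$ from the left end. Two legs of length $L-wM$ join the left end to $Y(wM-1)$ and $Y(wM+1)$. Two legs of length $L+wM$ join the right end to $X(wM-1)$ and $X(wM+1)$. The legs to $X(wM-1)$ and to $Y(wM+1)$ are the \emph{left} and the \emph{right private leg}.

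Let $k$ be the total number of terminals, wires, and unpinned ladders. Then $k=O(m^2)$.

\begin{observation}\label{obs:width2}
The graph $G$ has $\tw(G)\le3$ and $\pw(G)\le4$.
\end{observation}
\begin{proof}
The tracks and connecting paths form three disjoint paths. Sweep them from left to right, keeping one current vertex on each. Advancing by one edge takes a bag of size four. We can order the rungs, legs, and shields so that both ends of each are current at some time: by layer, then by position, with the rungs ordered by $s$ and placed before the legs in a merge and after them in a split, $A$-legs before $B$-legs, and legs to $Y$ before legs to $X$. Each of these paths, with its leaf if it has one, is traversed with two further vertices. A bypass is swept simultaneously with the parallel part of $W$, again with bags of size five. So $\pw(G)\le4$.

If we replace each rung, leg, and shield, and each bypass together with its parallel part, by one edge, then the sweep has width three. Adding parallel edges, subdividing edges, and attaching leaves keeps the tree-width at most three.
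\end{proof}

\paragraph{Correctness.}
We first record three properties of shortest paths.
\begin{enumerate}
\item[(P1)] Call the legs of wires and the connecting paths at $W^\pm$ \emph{huge}. Removing their inner vertices leaves one \emph{deck} per wire layer, namely $W$ with its bypasses, and one further component, the \emph{base}. Each has diameter less than $L/4$. So a shortest path between vertices of these components uses as few huge paths as possible. In particular, it meets no deck that contains neither of its ends.
\item[(P2)] A ladder layer has diameter at most $5H$, so shortest paths between its vertices stay inside it. Its tracks are shorter than $H/10$. So shortest paths between states, terminals, and track vertices of the layer also have minimum length when all pieces are rounded to multiples of $H$.
\item[(P3)] Let $i$ be a position with a ladder, shields, or a wire. If a shortest path runs along a long track from a coordinate within $Q$ of $4iM$ and then takes a leg or shield to a short track, then it takes one at position $i$. Indeed, going to position $i\pm\Delta$ costs $4\Delta M$ and saves at most $\Delta M$ on the leg and $\Delta M$ on the short track, up to an error of $10Q$.
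\end{enumerate}
By (P2) and (P3), a state $(z,s)$ at position $i$ reaches $C$ by a leg of its own ladder. For any rung vertex $(z,s)$, the route to $C(iM-Q)$ through the $B$-leg exceeds the one through the $A$-leg by $2(Q-z)$. The route to $C(iM+Q)$ through the $A$-leg exceeds the one through the $B$-leg by $2(Q+z)$. The distance from a state to a port is therefore the following main term plus a correction:
\begin{center}
\begin{tabular}{llll}
\toprule
port & main term & merge & split\\
\midrule
$A^-$ & $H+(4n+3i)M$ & $z$ & $z+2s$\\
$B^-$ & $H+(4n+5i)M$ & $2s-z$ & $2s-z$\\
$C^-$ & $3H+(n+i)M$ & $z-2s$ & $z+2s$\\
$A^+$ & $H+(4n-5i)M$ & $z-2s$ & $z-2s$\\
$B^+$ & $H+(4n-3i)M$ & $-z-2s$ & $-z$\\
$C^+$ & $3H+(n-i)M$ & $-z-2s$ & $2s-z$\\
\bottomrule
\end{tabular}
\end{center}
We give the state two inputs and two outputs:
\[
(\inn_0,\inn_1;\out_0,\out_1)=(z-s,s;\,z,0)\text{ in a merge},\qquad (z,0;\,z-s,s)\text{ in a split}.
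\]

Now consider state $t$ of wire $w$, and let $D=L+T+Q+nM$. A shortest path from it into an adjacent ladder layer uses one huge path by (P1). It avoids the other adjacent layer, as that detour has length more than $L+30H$, while the distance is less than $L+16H$. By (P3), it starts with one of the following \emph{direct routes}:
\begin{center}
\begin{tabular}{llll}
\toprule
right layer & length & left layer & length\\
\midrule
$A^-$ via $Y$ & $D-2wM-t$ & $B^+$ via $X$ & $D+2wM+t$\\
$B^-$ via $W$ & $D-4wM+t$ & $A^+$ via $W$ & $D+4wM-t$\\
$C^-$ via $X$ & $D-2H+(3n+2)M+t$ & $C^+$ via $Y$ & $D-2H+(3n+2)M-t$\\
\bottomrule
\end{tabular}
\end{center}
Exactly the routes in the first row use private legs.

\begin{lemma}\label{lem:wire}
Let $v$ be state $t$ of wire $w$, and let $e=w\bmod2\in\{0,1\}$.
\begin{enumerate}
\item[(1)] A shortest path from $v$ to a state of the right layer can use the right private leg if and only if this state has position $w+e$ and $\inn_e\le t$. For the left layer and the left private leg, the conditions are position $w-e$ and $t\le\out_e$.
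\item[(2)] No shortest path from $v$ to a shield terminal or a port of the right layer, other than $A^-$, uses the right private leg. The same holds on the left, with $B^+$ in place of $A^-$.
\item[(3)] The direct routes in the last two rows are shortest paths.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the state have position $i$. Adding the two tables, the routes through $B^-$ and $C^-$ exceed the one through $A^-$ by
\[2(i-w)M+2(t-\inn_0)\qquad\text{and}\qquad2(w+1-i)M+2(t-\inn_1).\]
On the left, the routes through $A^+$ and $C^+$ exceed the one through $B^+$ by
\[2(w-i)M+2(\out_0-t)\qquad\text{and}\qquad2(i+1-w)M+2(\out_1-t).\]
The claim follows because $i$ is even and $M=100Q$.

For (2) and (3) we treat the right layer. The left one follows by negating all coordinates and exchanging $A$ with $B$ and $X$ with $Y$. The direct routes reach $A^-,B^-,C^-$ after about $D$, $D$, and $D-2H$ steps. By (P2), this proves (2) for all targets except $A^+$. The route to $A^+$ through $A^-$ has length $D+(8n-2w)M-t$. The route through $C^-$ and the shield at position $n$ has length $D+(6n+2)M+t$, which is smaller because $w\le n-2$. For (3), the only close competitor is the route to $B^-$ through $C^-$ and the shield at position $-n$. It has length $D+(4n+2)M+t>D-4wM+t$.
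\end{proof}

Choose one state in every ladder, with $(0,0)$ in the pinned ones. Call the choice \emph{consistent} if, for every wire $w$ and $e=w\bmod2$, the value $\inn_e$ at position $w+e$ of the right layer is at most the value $\out_e$ at position $w-e$ of the left layer.

\begin{lemma}\label{lem:consistent}
A consistent choice exists if and only if the instance of \textsc{Transfer} is solvable. In that case there is one in which the two values at every wire are equal and lie in $[-Q,Q]$.
\end{lemma}
\begin{proof}
Every state has $z=\inn_0+\inn_1=\out_0+\out_1$. Between two layers, only $\out_1$ of register $m$ and $\inn_1$ of register $-m$ belong to no wire, and both are zero. So in a consistent choice the sum of the values $z$ in a layer never increases from left to right. It is zero in the first and the last layer, so all inequalities are tight. Let $s(\tau,r)$ be the value $s$ in the split of round $\tau$ and register $r$. Tightness says exactly that the three states of register $r$ in round $\tau$ are
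\[(z(\tau-1,r),s(\tau,r)),\qquad(z(\tau,r),s(\tau,r-1)),\qquad(z(\tau,r),0).\]
The pinned ladders give the required zeros. Conversely, a solution defines these states. Their inputs and outputs lie in $[-Q,Q]$, because one of $z(\tau-1,r)$ and $z(\tau,r)$ is always zero.
\end{proof}

\begin{lemma}\label{lem:location}
A geodetic set $S$ of size at most $k$ that contains the terminals consists of the terminals and one state in every wire and every unpinned ladder.
\end{lemma}
\begin{proof}
A bypass is not a shortest path, so one of its inner vertices is in $S$. The \emph{region} of the ladder at position $i$ consists of the inner vertices of its rungs and legs and of all $A(q),B(q)$ with $|q-4iM|<4M$. By Observation~\ref{obs:deg2}, some $u\in S$ has a shortest path to $C(iM-Q)$ that ends with an edge of the $A$-leg. This path contains no whole rung by (P2). It does not come along $A$ from the shield at position $i-1$ or $i+1$ by (P3). So $u$ lies in the region, and it is on the $A$-leg, on $A$, or inside a rung. Likewise, the $B$-leg yields a vertex $u'\in S$ in the region that is on the $B$-leg, on $B$, or inside a rung.

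The regions are disjoint, and those of unpinned ladders contain no terminal. By the choice of $k$, every region and every bypass contains exactly one vertex of $S$, and all other vertices of $S$ are terminals. So $u=u'$ is a rung vertex $(z,s)$. Its two shortest paths give $Q-z\ge0$ and $Q+z\ge0$.
\end{proof}

\begin{theorem}\label{thm:pw}
\GS{} is W[1]-hard with respect to $k$ on graphs with $\tw(G)\le3$ and $\pw(G)\le4$.
\end{theorem}
\begin{proof}
The construction takes polynomial time. By Lemma~\ref{lem:transfer} and Observation~\ref{obs:width2}, it remains to show that the two instances are equivalent.

Suppose that the instance of \textsc{Transfer} is solvable. Take the terminals, the states from Lemma~\ref{lem:consistent}, and in each wire the state $t$ that equals its two values. In a ladder layer, every rung lies on a shortest $B^-$--$A^+$-path, of length $2H+8nM$. The shortest paths from the shield terminals to $A^+,B^-,C^-,C^+$ cover the shields and the tracks. The legs of a ladder lie on shortest paths from its state to $C^-$ and $C^+$. In a wire layer, Lemma~\ref{lem:wire} shows that all six direct routes of every wire are covered. As there are at least two wires, these routes contain the whole layer and its connecting paths.

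Conversely, let $S$ be as in Lemma~\ref{lem:location}. The right private leg of a wire $w$ lies on a shortest path between two vertices of $S$. By (P1) and (P3), one end of this path is the chosen state $t$ of the same wire. From $Y(wM+1)$ the path cannot turn left, since $Y(wM-1)$ has its own leg of the same length. It cannot return to the deck either. So it enters the right layer at $A^-$. By Lemma~\ref{lem:wire}(2), it neither leaves this layer nor ends at a port or a shield terminal. Hence it ends at a state, which by Lemma~\ref{lem:wire}(1) has position $w+e$ and $\inn_e\le t$. Symmetrically, $t\le\out_e$ at position $w-e$ of the left layer. The chosen states are consistent, and Lemma~\ref{lem:consistent} applies.
\end{proof}

\section{Fixed-Parameter Tractability for Feedback Vertex Number Two}\label{sec:fpt}
Let $G$ be connected and let $F=G-\{a,b\}$ be a forest. We find the \emph{hubs} $a,b$ by trying all pairs. The algorithm has three steps. We guess a constant number of solution vertices. We then compute a subforest with few leaves, outside of which covering is simple. Finally, we express the problem by constraints whose structure has at most one cycle per component. Throughout, $f(k)$ stands for a computable function.

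Root every tree of $F$. For a vertex $q$, let $F_q$ be the vertex set of its subtree, and let $q'$ be its parent. We write $F[u,v]$ for the $u$--$v$-path in $F$ and $d_F(u,v)$ for its length, which is $\infty$ if there is no such path. For a hub $h$, let $\bar h$ be the other hub. Two vertices $u,v$ are \emph{$h$-partners} if $h\in I[u,v]$. They are \emph{hub partners} if this holds for some hub, and \emph{tree partners} if $u,v\in V(F)$ and $d_F(u,v)=d(u,v)$. Any two vertices are hub partners or tree partners. For $u\in V(F)$, let $R_h(u)$ be the set of vertices reachable from $u$ by a path in $F$ along which $d(\cdot,h)$ strictly decreases, including $u$. We extend $R_h$ to sets by taking unions.

Suppose that we have a yes-instance. We fix a solution $S$ that minimizes $\sum_{u\in S\cap V(F)}(1+\mathrm{depth}(u))$.

\subsection{Guessing}
\begin{lemma}\label{lem:gamma}
There is a set $\Gamma$ of constant size with $S\cap\{a,b\}\subseteq\Gamma\subseteq S$ such that the following holds for both hubs $h$.
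\begin{enumerate}
\item[(1)] $a,b\in I[\Gamma]$. If a shortest path between vertices of $S$ visits both hubs, then $I[a,b]\subseteq I[\Gamma]$.
\item[(2)] Every vertex of $F$ with a hub partner in $S$ has a hub partner in $\Gamma$.
\item[(3)] Every vertex of $F$ with an $h$-partner in $S$ has an $h$-partner or a tree partner in $\Gamma$.
\item[(4)] If $u\in S\setminus\Gamma$ is the only $h$-partner in $S$ of some vertex of $S$, then $u$ has a tree partner in $\Gamma$ and an $\bar h$-partner in $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Three pairs of vertices suffice for (1). For the other items we treat $h=a$ and add the corresponding vertices for $b$ as well. Let $\alpha=d(\cdot,a)$ and $\delta=d(\cdot,a)-d(\cdot,b)$. We use two facts.

\emph{(A) If $u,v$ are $a$-partners and $\delta(w)\le\delta(v)$, then $u,w$ are $a$-partners or tree partners.} Indeed, $\delta(u)+\delta(w)\le0$, so the route from $u$ to $w$ through $b$ is not shorter than the one through $a$.

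\emph{(B) Every nonempty $U\subseteq V(F)$ contains $p_1,p_2$ such that, for every $x\in V(F)$, one of them maximizes $d_F(x,u)-\alpha(u)$ over $u\in U$.} If $U$ meets two trees, take vertices from different trees. Otherwise, maximize $d_F(p_1,p_2)-\alpha(p_1)-\alpha(p_2)$ over $U^2$. For $x$ in the same tree and $u\in U$, the four-point condition gives $d_F(x,u)+d_F(p_1,p_2)\le d_F(x,p_1)+d_F(u,p_2)$, possibly after exchanging $p_1$ and $p_2$. By maximality, $d_F(x,u)-\alpha(u)\le d_F(x,p_1)-\alpha(p_1)$.

Item (2) is trivial if $S$ contains a hub. Otherwise it follows from (B) with $U=S$, since $x,u$ are hub partners exactly if $d_F(x,u)-d(u,h)\ge d(x,h)$ for some $h$. Item (3) follows from (A) by adding a vertex of $S$ that minimizes $\delta$.

For (4), list all $u_i\in S$ that are the only $a$-partner in $S$ of some $v_i\in S$. For $i\ne j$, the vertices $u_i,v_j$ are not $a$-partners. By (A), they are tree partners if $\delta(v_j)\le\delta(v_i)$. So adding a pair $u_j,v_j$ with minimum $\delta(v_j)$ provides the tree partners. Next add a pair with maximum $\delta(v_j)$, say $u_1,v_1$. Among the other pairs for which $u_j$ is not a $b$-partner of $v_1$, add one with maximum $\delta(v_j)$, say $u_2,v_2$. Suppose that a third vertex $u_3$ is a $b$-partner of neither $v_1$ nor $v_2$. Then $\delta(v_3)\le\delta(v_2)\le\delta(v_1)$, and $u_i,v_j$ are tree partners for all distinct $i,j\in[3]$. As they are not $a$-partners,
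\[d_F(v_j,u_i)-\alpha(u_i)<\alpha(v_j)\le d_F(v_j,u_j)-\alpha(u_j).\]
So each of $u_1,u_2,u_3$ is the unique maximizer among these three for some $x$, contradicting (B).
\end{proof}

We guess $\Gamma$ and set $Y=V(F)\setminus I[\Gamma]$. A vertex of $S\cap V(F)$ is \emph{$h$-active} if it has an $h$-partner in $S$. A vertex is \emph{$h$-reached} if it lies in $R_h(u)$ for an $h$-active $u$, and \emph{reached} if this holds for some $h$. An $h$-reached vertex is covered by $S$ and has an $h$-partner in $S$. Splitting a shortest path at the hubs and using Lemma~\ref{lem:gamma}(1) gives the following.

\begin{observation}\label{obs:cover}
Every vertex of $Y$ is reached or lies on $F[u,v]$ for tree partners $u,v\in S$. Every superset of $\Gamma$ that covers $Y$ is geodetic.
\end{observation}

\subsection{Preprocessing}
Call $q\in V(F)$ \emph{forced} if $Y\cap F_q\ne\emptyset$ and one of the following holds: $q$ is a root, or $Y\cap F_q\not\subseteq R_a(q')\cup R_b(q')$, or $q'$ has no hub partner in $\Gamma$. If $F_q\cap S=\emptyset$, then every vertex of $Y\cap F_q$ is reached through $q'$, so $q$ is not forced by Lemma~\ref{lem:gamma}(2). Let $K_0$ consist of the forced vertices, $\Gamma\cap V(F)$, and all their ancestors. The subtree of each vertex of $K_0$ meets $S$, so $K_0$ has at most $k$ lowest vertices.

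Call a non-root vertex $q\notin K_0$ \emph{$h$-needy} if $Y\cap F_q\not\subseteq R_{\bar h}(q')$. Then $q\in R_h(q')$, since $q$ is not forced. Let $Z_h$ be the set of $h$-needy vertices without an $h$-needy proper descendant. Their subtrees are disjoint, and each of them is $h$-reached unless its subtree meets $S$. So all but at most $k$ vertices of $Z_h$ are $h$-reached. We shrink $Z_h$ in the spirit of domination cores~\cite{DK09}.

\begin{lemma}\label{lem:core}
One can compute in polynomial time a set $Z_h^*\subseteq Z_h$ with $|Z_h^*|\le k4^k+k$ such that every $U\subseteq V(F)$ with $|U|\le k$ and $|Z_h^*\setminus R_h(U)|\le k$ satisfies $Z_h\setminus Z_h^*\subseteq R_h(U)$.
\end{lemma}
\begin{proof}
Start with $Z=Z_h$. Suppose that some $R_h(v)$ contains more than $4^k$ vertices of $Z$. View $R_h(v)$ as a tree rooted at $v$, and walk down from $v$. At each vertex, the remaining elements of $Z$ fall into $j\ge1$ nonempty parts, given by the vertex itself and the subtrees of its children. Continue in a largest part, which holds a fraction of at least $2^{-(j-1)}$, and stop if this part is the vertex itself. We arrive at some $z\in Z$ after leaving behind at least $2k+1$ parts. Each of them is a vertex of our path $P$ or lies in its own component of $F-P$.

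Let $|U|\le k$, and let $R_h(U)$ miss at most $k$ vertices of $Z\setminus\{z\}$. Then some part left behind meets $R_h(U)$ and lies on $P$ or in a component without a vertex of $U$. So $R_h(U)$ meets $P$, and hence it contains $z$. We delete $z$ and repeat. The claimed property follows by induction in the reverse order of the deletions. At the end every $R_h(v)$ contains at most $4^k$ vertices of $Z$, and applying this to the $h$-active vertices gives the size bound.
\end{proof}

Let $K$ consist of $K_0\cup Z_a^*\cup Z_b^*$ and all their ancestors.

\begin{lemma}\label{lem:needy}
Let $U$ be as in Lemma~\ref{lem:core}, and let $q\notin K$ be $h$-needy. Then $q'\in R_h(U\setminus F_q)$.
\end{lemma}
\begin{proof}
Since $q\in R_h(q')$, we have $R_h(F_q)\subseteq F_q$, and this set avoids $Z_h^*$. So Lemma~\ref{lem:core} applies to $U\setminus F_q$. Hence $R_h(U\setminus F_q)$ contains a vertex of $Z_h\cap F_q$, and thus it contains $q'$.
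\end{proof}

In particular, if $q\notin K$ is needy for one hub or for both, then all of $Y\cap F_q$ is reached from outside $F_q$. If $q\notin K$ is neither needy nor a root, then $Y\cap F_q\subseteq R_a(q')\cap R_b(q')$.

\begin{lemma}\label{lem:off}
Every $u\in(S\cap V(F))\setminus K$ has a tree partner in $\Gamma$. Moreover, there is a hub $h$ such that $R_h(u)\subseteq F_u$ and $u$ has an $\bar h$-partner in $\Gamma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gamma}(4), it suffices to find $h$ such that $R_h(u)\subseteq F_u$ and $u$ is the only $h$-partner in $S$ of some vertex of $S$. Suppose that there is none. Replace $u$ by $u'$, or delete $u$ if it is a root. Whenever $R_h(u)\not\subseteq F_u$, we have $u'\in R_h(u)$, and $u'$ inherits all $h$-partners of $u$. It also inherits the tree partners of $u$ outside $F_u$. So all other vertices keep their activity, and $Y\setminus F_u$ stays covered.

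Suppose that $Y\cap F_u\ne\emptyset$. As $u$ is not forced, it is not a root, and $u'$ has a hub partner in $\Gamma$. If $u$ is needy, then $Y\cap F_u$ is reached from outside $F_u$. Otherwise it is reached from $u'$. So the new set is geodetic, contradicting the choice of $S$.
\end{proof}

Thus every $u\in S\cap V(F)$ has a closest vertex of $K$ in its tree, its \emph{projection}. A \emph{stem} is a subtree $F_q$ that meets $Y$, where $q\notin K$ is not needy and $q'\in K$. We call $q'$ its \emph{foot}. If the foot is reached, then so are all vertices of $Y$ in the stem. Otherwise the stem meets $S$. So at most $k$ feet are not reached.

As \emph{landmarks} we take $\Gamma\cap V(F)$, $Z_a^*$, $Z_b^*$, and the vertices whose degree in the forest induced by $K$ is not two. Deleting the landmarks from this forest leaves paths, which we call \emph{threads}.

\begin{lemma}\label{lem:threads}
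One can compute $f(k)$ further landmarks such that every thread has one of two properties:
\begin{enumerate}
\item[(1)] each foot on it lies in $R_h(x)$ for some hub $h$ and some $h$-reached landmark $x$, or
\item[(2)] in one direction along it, $d(\cdot,a)$ strictly increases and $d(\cdot,b)$ strictly decreases.
\end{enumerate}
\end{lemma}
\begin{proof}
An \emph{$h$-run} is a subpath on which $d(\cdot,h)$ is strictly monotone. To \emph{scan} a path, take its first foot $z_1$ and the longest permitted run that starts there, then the first foot $z_2$ after this run, and so on. The ends of these runs become landmarks. A set $R_h(u)$ meets the path in a union of at most two $h$-runs. So it contains at most two of the $z_i$ if $h$-runs are permitted.

First scan each thread, permitting runs of both hubs. This ends after at most $4k+k$ runs, which contain all feet of the thread. Next scan each obtained $h$-run in the direction of decreasing $d(\cdot,h)$, permitting only $\bar h$-runs, and stop after $3k+1$ runs. If there are that many, then some $z_i$ is $h$-reached, so the rest of the $h$-run satisfies (1). On each new run both distances are strictly monotone. If they decrease in opposite directions, we have (2). Otherwise we make the first $k+1$ feet in the decreasing direction landmarks. If further feet remain, then one of these $k+1$ is reached, and we have (1).
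\end{proof}

\subsection{Finding a geodetic set via constraints}
\paragraph{The structure of the solution.}
A \emph{cluster} is a component of the graph of tree partners on $S\cap V(F)$. Its \emph{hull} is the smallest subtree of $F$ that contains it. The hull is covered by the cluster, and every vertex of $S$ in the hull belongs to the cluster. By Lemma~\ref{lem:off}, the hull contains the projections of all vertices of the cluster.

Call $u\in S\cap V(F)$ \emph{inner} if it has a tree partner in $\Gamma$, and \emph{outer} otherwise. Outer vertices lie in $K$, and no outer vertex lies on the path from an inner vertex to a tree partner in $\Gamma$. Hence no inner vertex projects between two outer vertices of the same thread.

Call $u\in S\cap K$ \emph{demanding} if, for some $h$, it is $h$-active but has no $h$-partner in $\Gamma$. By Lemma~\ref{lem:gamma}(2) and~(3), it then has an $\bar h$-partner in $\Gamma$ and is inner. We give it one \emph{demand arc} to an $h$-partner in $S$. A vertex of $S\cap V(F)$ is \emph{$h$-certified} if it has an $h$-partner in $\Gamma$ or a demand arc for $h$. If $u$ is $h$-active but not $h$-certified, then $u\notin K$. By Lemma~\ref{lem:off}, we then have $R_h(u)\subseteq F_u$, and $u$ is $\bar h$-certified. If moreover $u$ lies in a stem, then $Y\cap F_u\subseteq R_{\bar h}(u)$. So certified vertices account for all reaching of $K$, and of $Y$ within stems.

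A \emph{segment} is a path in $K$ whose two ends are landmarks or vertices of $S$ and whose other vertices are neither. Its \emph{members} are its ends and the vertices of $S$ that project strictly between them. Its \emph{territory} consists of the vertices strictly between its ends and their stems. We also regard each landmark $x$ as a segment. Its members are $x$ and the vertices of $S$ that project to $x$, and its territory consists of the stems at $x$. A path in $F$ can enter a territory from a non-member of $S$ only through an end. So by Observation~\ref{obs:cover} every segment satisfies the following \emph{condition}:
\begin{quote}
Every vertex of $Y$ in the territory lies in $R_h(v)$ for a member $v$ that is $h$-certified or an $h$-reached landmark, or it lies on $F[v,w]$ for two members $v,w$ in the same hull.
\end{quote}
A segment with two ends is \emph{safe} if they lie in the same hull. We \emph{drop} the condition of each safe segment whose thread contains a demanding vertex, and we \emph{retain} all other conditions.

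We now build a forest $\Phi$ on $S\cap V(F)$. Join each inner vertex outside $\Gamma$ to one tree partner in $\Gamma$ by a \emph{star edge}. Extend these edges to a spanning tree of every cluster, using tree partners that have no other vertex of $S$ between them. Finally, add a \emph{gap edge} between the ends of each unsafe segment that has both ends in $S$. No cluster has vertices of $K$ on both sides of an unsafe segment, and no other gap edge crosses it. So gap edges are bridges, and $\Phi$ is a forest.

A segment with two outer ends is always an edge of $\Phi$. This is clear if it is unsafe. If it is safe, then the path of some edge of the spanning tree contains the whole segment, since the segment has no further members. This edge is not a star edge, so it joins the two ends.

Remove at most $|\Gamma|$ non-star edges from $\Phi$ so that every tree contains at most one vertex of $\Gamma$. Orient each tree towards this vertex, or towards any vertex if there is none. Then the outgoing edge of an inner vertex, if any, is its star edge, and each outer vertex has at most one outgoing edge.

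\paragraph{The constraints.}
We introduce one variable for each vertex of $S\cap V(F)$. A variable is \emph{fixed} if its vertex is a landmark or an end of a removed edge, and we guess its value. For every variable we guess its \emph{type}: the landmark or thread that contains its projection, whether it lies in $K$, its $a$-, $b$-, and tree partners in $\Gamma$, and the landmarks in its sets $R_a$ and $R_b$. We also guess the members of the segments, the clusters, the demand arcs, and $\Phi$ with its orientation. There are $f(k)\cdot|V(G)|^{O(1)}$ possibilities. We require that
\begin{itemize}
\item every variable has its type;
\item the ends of every edge in the spanning tree of a cluster are tree partners;
\item the ends of every demand arc for $h$ are $h$-partners; and
\item every retained condition holds. Here the territory is defined by the values of the ends, while the guess says which members are certified, reached, or in the same hull.
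\end{itemize}

\begin{lemma}\label{lem:sound}
For the correct guess the constraints are satisfiable, and every satisfying assignment, together with $S\cap\{a,b\}$, is a geodetic set $S^*$.
\end{lemma}
\begin{proof}
The set $S$ satisfies the constraints. In $S^*$, all $h$-certified variables are $h$-active, so every $h$-reached landmark is still $h$-reached. Every cluster still covers its new hull. This hull contains the same landmarks as before, since they are determined by the types. So the landmarks in $Y$ are covered, and so are all sets and paths that the conditions use. We show that $S^*$ covers the rest of $Y$.

A vertex of $Y\setminus K$ lies in some $F_q$ with $q\notin K$ and $q'\in K$. If $q$ is needy, then Lemma~\ref{lem:needy} applies to the active vertices of $S^*$, because $Z_a^*$ and $Z_b^*$ consist of landmarks. Otherwise $F_q$ is a stem. Stems at landmarks are handled by their conditions.

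It remains to consider a vertex $p$ of a thread, together with its stems. If $p\in S^*$ and $p$ is a foot, then $p$ has a hub partner in $\Gamma$ and hence reaches $Y$ in its stems. So let $p\notin S^*$. The ends of the segments of the thread form a sequence that leads from one bounding landmark to the other. Thus $p$ lies strictly between the new ends of some segment. If its condition is retained, we are done. Otherwise the segment is safe, so $p$ lies in a hull. The thread then also contains a vertex of $S^*$ that is both $a$- and $b$-active. By Lemma~\ref{lem:threads}, all feet on the thread are reached.
\end{proof}

\begin{theorem}\label{thm:fpt}
\GS{} can be solved in $f(k)\cdot|V(G)|^{O(1)}$ time on graphs with $\fvn(G)\le2$.
\end{theorem}
\begin{proof}
We treat the components of $G$ separately. We try all guesses, discard those that violate the stated size bounds or the structure below, and test every computed set for being geodetic. By Lemma~\ref{lem:sound}, it suffices to solve the constraints for the correct guess.

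Attach the condition of each segment with two outer ends to the corresponding edge of $\Phi$, as a binary constraint. Types, star edges, and all binary constraints with a fixed end only restrict the domains of single variables. The other binary constraints are oriented, and we call them \emph{arcs}. Only outer and demanding variables are tails of arcs, each of at most one.

Group the non-fixed variables into \emph{blocks}, the components obtained by joining variables that occur in a common remaining condition. We claim that every block contains the tail of at most one arc. A variable outside $K$ is not a tail and occurs in at most one condition. So the variables of a block that lie in $K$ are consecutive on one thread, and no two consecutive ones are both outer.
\begin{itemize}
\item Suppose that the thread has no demanding vertex. Its outer vertices are consecutive, so the block contains at most one of them.
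\item Otherwise all retained segments of the thread are unsafe. If the block has $j$ variables in $K$, then they are joined by $j-1$ gap edges, which carry no binary constraint. Each of these edges is the only outgoing edge of an outer variable, which therefore is not the tail of an arc. At most one possible tail remains.
\end{itemize}

The domains and conditions of one block are expressed by an MSO formula of length $f(k)$. For this we label $F$ with $Y$, $K$, the stems, the landmarks, the domains, and the directions in which $d(\cdot,a)$ and $d(\cdot,b)$ decrease. So by Courcelle's theorem we can compute which values of a variable extend to its block. As long as some block contains no head of an arc, we test whether it is satisfiable and delete it. If it contains a tail, we first restrict the head of that arc to the values that are compatible with an extendable value of the tail. What remains are disjoint directed cycles of blocks, possibly loops. For each cycle we try all values of one tail, which turns its arc into a domain restriction, and continue as before. A satisfying assignment is obtained by fixing the variables one after another.
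\end{proof}

\section{Polynomial Time for Smaller Tree-width and Path-width}\label{sec:poly}
We finally show that neither bound in Theorem~\ref{thm:pw} can be lowered. Like the dynamic program in~\cite{CDFMOT26}, we compare vertices by the differences of their distances to a separator. Call a vertex set \emph{thin} if it has at most two vertices, or if it has three vertices, two of which are at distance at most two. We assume that $G$ is connected.

\begin{lemma}\label{lem:rep}
Let $(V_1,V_2)$ be a separation of $G$ such that $X=V_1\cap V_2$ is thin. Every $W\subseteq V_2$ has a \emph{representative} $W'\subseteq W$ with $|W'|\le22$ and $I[U\cup W']\cap V_1=I[U\cup W]\cap V_1$ for all $U\subseteq V_1$.
\end{lemma}
\begin{proof}
A vertex of $V_1$ on a shortest path between two vertices of $W$ lies in $I[x,x']$, where $x,x'$ are the first and last vertex of $X$ on the path. For each of the at most six choices of $\{x,x'\}$, keep one pair in $W$ with a shortest path through $x$ and $x'$, if there is one.

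For $u\in V_1$ and $w\in W$, the set $I[u,w]\cap V_1$ is the union of the sets $I[u,x]\cap V_1$ over those $x\in X$ that minimize $d(u,x)+d(x,w)$. Write $X=\{x_1,x_2,x_3\}$, allowing repetitions, with $d(x_1,x_2)\le2$. Group $W$ by the at most five values of $d(w,x_1)-d(w,x_2)$. Within a group, whether a given $x$ is a minimizer depends monotonically on $d(w,x_1)-d(w,x_3)$. So it suffices to keep the two extreme vertices of each group.
\end{proof}

\begin{theorem}\label{thm:poly}
\GS{} can be solved in polynomial time if $\tw(G)\le2$ or $\pw(G)\le3$.
\end{theorem}
\begin{proof}
Suppose that we have a tree decomposition of maximum degree three in which adjacent bags have thin intersections. Assign every vertex to one node whose bag contains it. For a geodetic set $S$, let $S_t$ be its part assigned to node $t$. For adjacent nodes $s,t$, recursively let $W_{st}$ be a representative of $S_s\cup\bigcup_{r\in N(s)\setminus\{t\}}W_{rs}$ for the separation at the edge $st$. Applying Lemma~\ref{lem:rep} from the leaves towards $t$ shows that $S_t\cup\bigcup_{s\in N(t)}W_{st}$ covers the bag of $t$. Conversely, take any sets $S_t$ and $W_{st}$ that satisfy these subset and covering relations. Then $\bigcup_tS_t$ is geodetic. The relations are local and $|W_{st}|\le22$. So dynamic programming minimizes $\sum_t|S_t|$ in polynomial time, provided that there are polynomially many candidates for each $S_t$.

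If $\tw(G)\le2$, then there is such a decomposition with bags of size at most three and intersections of size at most two.

If $\pw(G)\le3$, take a path decomposition with bags of size four and intersections of size three, and merge consecutive bags whose intersection is not thin. Let $B$ arise from at least two bags. Each of them contains three vertices at pairwise distance at least three, so it spans at most one edge. Suppose that an edge $xy$ lies in one of these bags that is neither the first nor the last of them to contain $x$. Then $x$ lies in both adjacent intersections, so $y$ lies in neither, and $y$ is a leaf of $G$. Hence every vertex of $B$ has at most two neighbors in $B$ that are not leaves of $G$.

Delete from $B$ the leaves of $G$ and the at most six vertices shared with other bags. What remains is at most twelve paths, or a single cycle, which we cut open into a path. A minimum geodetic set has at most three vertices on each path, since they could otherwise be replaced by the two ends and a middle vertex. So $S_t$ consists of the leaves assigned to $t$ and at most $42$ further vertices.
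\end{proof}

\section{Conclusion}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, \GS{} is fixed-parameter tractable in the solution size exactly up to tree-width two, up to path-width three, and up to feedback vertex number two. Two questions remain. Our reductions use different graphs, and we do not know whether the problem stays W[1]-hard for tree-width three when the feedback vertex number is also constant. Furthermore, the reduction in Section~\ref{sec:pw} starts from a grid and does not give the running time lower bound of Theorem~\ref{thm:fvn}. Is there an $f(k)\cdot|V(G)|^{O(\sqrt k)}$-time algorithm for tree-width three?

\end{document}
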